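\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{example}{\bf Example}[section]
\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\ConvP}{\overset{p}{\rightarrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Fn}{\mathbb{F}_n}
\newcommand{\Go}{G_n^\circ}
\newcommand{\assume}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}

\title{Self-normalized block sampling for general estimators:\\ from independent samples to long memory and heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Self-normalized block sampling provides one confidence interval for a mean that is valid under short memory, long memory and heavy tails. Extending it to other estimators has required a separate limit theorem for each estimator and each model. We show that, for symmetric estimators which use the data through a bounded window, a locally uniform limit theorem for i.i.d.\ samples is enough. The estimator may be asymptotically linear, or may converge more slowly than $n^{-1/2}$ to an arbitrary continuous law. The main tool is a signed de Finetti theorem for the full sample. If the joint density is smooth and has summable interactions, the censored order statistics are close in total variation to a signed mixture, of bounded total mass, of i.i.d.\ samples. No stationarity, Gaussianity or decay of correlations is assumed. For linear processes, possibly of infinite variance, we deduce the limit law of every such estimator and the consistency of block sampling for all block sizes $b_n\to\infty$, $b_n=o(n)$.
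\end{abstract}

{\def\thefootnote{}\footnotetext{AMS subject classifications: Primary 62G09, 60G09; secondary 60G18, 62M10\\
Key words and phrases: block sampling; self normalization; long memory; heavy tails; de Finetti theorem; cube root asymptotics}}

\section{Introduction}
Let $X_1,\ldots,X_n$ be observations from a stationary process with marginal distribution function $F$, and let $T_n$ be an estimator of a parameter $\tau(F)$ that ignores the order of the observations. For independent data there is a large supply of theorems of the form
\begin{equation}\label{iid}
r_n\{T_n-\tau(F)\}\ConvD W .
\end{equation}
The rate $r_n$ is $n^{1/2}$ for a sample quantile, $n^{2/5}$ for a kernel density estimator, and $n^{1/3}$ for the estimators of Chernoff (1964) and Kim and Pollard (1990). Under dependence, both the rate and the limit may change. If the process has long memory, the sample mean $\bar X_n$ converges to $\mu=\E X_0$ at the rate $n^{H-1}$ with $1/2<H<1$, and if the tails are heavy its limit is not Gaussian.

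For the mean, Bai, Taqqu and Zhang (2016) showed that self-normalization combined with block sampling handles these regimes at once, for Gaussian subordinated and for strongly mixing processes. They left two directions open: statistics other than the mean, and non-Gaussian linear processes. Block sampling for the mean of such processes had been studied, under finite variance, by Nordman and Lahiri (2005) and Zhang, Ho, Wendler and Wu (2013). Bai and Taqqu (2017) and Betken and Wendler (2018) treated general statistics under Gaussian subordination, but they take the existence of a limit law as a hypothesis.

That hypothesis has been verified one class of estimators at a time. Reduction principles for the empirical process (Dehling and Taqqu, 1989; Ho and Hsing, 1996; Koul and Surgailis, 2001) cover smooth functionals of the empirical distribution function. Kernel estimators need a different argument (Wu and Mielniczuk, 2002; Honda, 2009), and so do order-restricted estimators (Anevski and H\"ossjer, 2006). Seo and Otsu (2018) study cube root estimators under mixing conditions. The self-normalization of Shao (2010) requires approximate linearity, which the slower estimators lack.

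In this paper we replace such arguments by a statement about the law of the sample itself. Censor the observations to a compact interval and forget their order. Theorem \ref{thm:main} shows that, conditionally on a random smooth distribution function $\Go$ and some side information,
\begin{equation}\label{informal}
\text{law of the sample}\ \approx\ \sum_a c_a\,G_a^{\otimes n},\qquad \sum_a|c_a|=O(1),\qquad G_a=\Go+O(n^{-1/2}),
\end{equation}
in total variation. Since the total mass is bounded, what holds under every $G_a^{\otimes n}$ also holds for the dependent sample (Theorem \ref{thm:transfer}). For a long memory linear process, $\Go$ is to first order the translate of $F$ by $\bar X_n-\mu$, and we obtain
\begin{equation}\label{informal2}
T_n-\tau(F)\approx c\,(\bar X_n-\mu)+r_n^{-1}W ,
\end{equation}
where, for the slower estimators, $W$ is the variable in (\ref{iid}) and is independent of the first term (Theorem \ref{thm:linear}). Block sampling is then consistent whichever term dominates (Theorem \ref{thm:snbs}).

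The closest results to (\ref{informal}) that we know are the following. De Bernardini, Gallesco and Popov (2018) compare, in total variation, the unordered sample of a Markov chain with an i.i.d.\ sample, when the transition density is uniformly close to one. Han and Niles-Weed (2024) bound the $\chi^2$ divergence between a shuffled sample of independent, non-identically distributed variables and an i.i.d.\ sample. Exact signed representations of finite exchangeable laws are classical (Kerns and Sz\'ekely, 2006; Janson, Konstantopoulos and Yuan, 2016), but they give no bound on the total mass that is uniform in $n$. Our proof bounds a Fisher information by exchanging two observations. Transpositions are familiar from Stein's method (Bolthausen, 1984), and conditioning on a noisy observation from measure decompositions (Eldan, 2020). Other borrowed devices are credited where they are used.

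Section \ref{sec:method} describes the procedure. Section \ref{sec:theory} contains the asymptotic theory, and Section \ref{sec:examples} gives examples.

\section{Self-Normalized Block Sampling}\label{sec:method}
Fix a compact interval $J=[u,v]$, which may be as wide as desired, and let $x^*=\max\{u,\min(x,v)\}$. Throughout, $T_n$ is a measurable symmetric function of $X^*=(X_1^*,\ldots,X_n^*)$. It thus uses the exact values inside the window and the number of observations on each side.

Fix an integer $K\ge2$. For $z\in\mathbb R^K$ and $t\in\mathbb R$, define
\[
D(z)=\Big\{\frac1K\sum_{j=1}^K\Big(\sum_{l=1}^jz_l-\frac jK\sum_{l=1}^Kz_l\Big)^2\Big\}^{1/2},\qquad R(z,t)=\frac{\sum_{l=1}^K(z_l-t)}{D(z)},
\]
with $R=0$ if $D=0$. This is the self-normalized sum used by Bai, Taqqu and Zhang (2016). We apply it to estimates from consecutive batches, in the spirit of Ibragimov and M\"uller (2010). Let $T_{i,m}$ be the estimator computed from $X_{i+1},\ldots,X_{i+m}$, and let
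\[
\mathbf T_{i,m}=(T_{i,m},T_{i+m,m},\ldots,T_{i+(K-1)m,m}).
\]
The full sample gives $\mathbf T_n=\mathbf T_{0,\lfloor n/K\rfloor}$, the average $\bar T_n$ of its coordinates, and the root $R_n=R(\mathbf T_n,\tau(F))$. For a block size $b_n=Km_n$, we estimate the law of $R_n$ by
\[
\widehat L_n(x)=\frac1{n-b_n+1}\sum_{i=0}^{n-b_n}\I\{R(\mathbf T_{i,m_n},\bar T_n)\le x\}.
\]
If $\hat x_s$ is the $s$-quantile of $\widehat L_n$ and $0<s<1/2$, the confidence interval of nominal level $1-2s$ is
\begin{equation}\label{CI}
\big[\bar T_n-\hat x_{1-s}D(\mathbf T_n)/K,\ \ \bar T_n-\hat x_sD(\mathbf T_n)/K\big].
\end{equation}
It involves neither $r_n$ nor $W$, and no memory parameter or tail index.

\section{Asymptotic Theory}\label{sec:theory}
After an affine change of scale, $0<u<v<1$. Put $I=[0,1]$ and fix an integer $k\ge1$. The norm $\|\cdot\|_{C^k}$ is taken on $I$ for densities and on $J$ for distribution functions. Let $\mathcal D$ be the set of $G\in C^k(J)$ with $G(u)>0$, $G(v)<1$ and $G'>0$. Each $G\in\mathcal D$ determines the law of a censored observation, with atoms $G(u)$ at $u$ and $1-G(v)$ at $v$. We write $Q_G^n$ for the law of $n$ independent such observations, and $\Fn$ for the empirical distribution function.

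The first lemma turns a bound on Fisher information into a signed mixture. It uses the generating functions for symmetric statistics of Dynkin and Mandelbaum (1983).

\begin{lemma}\label{lem:fock}
Given $A,\epsilon>0$, there are $C$ and $N_0$ with the following property. If $N\ge N_0$ and $\rho$ is a symmetric, positive, $C^1$ probability density on $I^N$ with $\int|\nabla\rho|^2/\rho\le A$, then there are finitely many probability densities $g_a$ on $I$ and real numbers $c_a$ such that
\[
\Big\|\rho-\sum_ac_ag_a^{\otimes N}\Big\|_{L^1}\le\epsilon,\qquad\sum_a|c_a|\le C,\qquad\|g_a-1\|_{C^k}\le CN^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $h_0=1$ and $h_m(x)=\sqrt2\cos(\pi mx)$. Expand $\varphi=\rho^{1/2}$ in the basis $\prod_ih_{m_i}(x_i)$, with coefficients $\hat\varphi(\mathbf m)$. Parseval's identity gives $\pi^2\sum|\mathbf m|^2\hat\varphi(\mathbf m)^2=\int|\nabla\varphi|^2\le A/4$. Hence, for an integer $M=M(A,\epsilon)$, the terms with $|\mathbf m|^2>M$ have total $L^2$ norm at most $\epsilon$.

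For $\nu\in\{0,1,\ldots\}^M$ with $|\nu|=\sum_m\nu_m\le M$, let $f_\nu$ be the sum, normalized in $L^2$, of the basis functions having $\nu_m$ factors $h_m$ for $1\le m\le M$ and all other factors $h_0$. By symmetry, the terms with $|\mathbf m|^2\le M$ form a linear combination of the $f_\nu$ with coefficients bounded by one. For $t\in\mathbb C^M$, let
\[
E_t(x)=\prod_{i=1}^N\Big(1+N^{-1/2}\sum_{m=1}^Mt_mh_m(x_i)\Big).
\]
Then
\[
\|E_t\|_{L^2}^2=(1+|t|^2/N)^N\le e^{|t|^2},\qquad
\partial_t^\nu E_t\big|_{t=0}=\Big(\frac{\nu!\,N!}{N^{|\nu|}(N-|\nu|)!}\Big)^{1/2}f_\nu ,
\]
and the last factor tends to $(\nu!)^{1/2}$. By Cauchy's estimates, each derivative of the $L^2$-valued map $t\mapsto E_t$ is bounded on bounded sets, uniformly in $N$. Finite differences therefore approximate $\partial_t^\nu E_t|_{t=0}$ uniformly in $N$. We obtain $\|\varphi-\sum_ad_aE_{t_a}\|_{L^2}\le2\epsilon$, where the finite set of real points $t_a$ and a bound on $\sum_a|d_a|$ depend only on $A$ and $\epsilon$.

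By the Cauchy--Schwarz inequality, $\rho$ is within $2\epsilon(2+2\epsilon)$ of $\sum_{a,b}d_ad_bE_{t_a}E_{t_b}$ in $L^1$. Finally, $E_sE_t=(1+\langle s,t\rangle/N)^Ng^{\otimes N}$, where $g$ integrates to one and $\|g-1\|_{C^k}=O(N^{-1/2})$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Results for the unordered sample}
In this subsection $(X_1,\ldots,X_n)$ is any random vector, whose law may depend on $n$. Let $\mathcal E_n$ be a $\sigma$-field, possibly trivial. Let $N_-$, $N$ and $N_+$ count the observations to the left of, inside, and to the right of $I$.

\assume{\textbf{A1.} Given $\mathcal E_n$, the vector $(X_1,\ldots,X_n)$ has a density $e^{-U}$ with $U\in C^\infty(\mathbb R^n)$, and
\[
|\partial_i^r\partial_jU|\le L_rw_{ij}\qquad\text{for all }r\ge1\text{ and all }i,j\text{, including }i=j.
\]
Here $w_{ij}=w_{ji}\ge0$ are nonrandom, $\sum_jw_{ij}\le1$, and the constants $L_r$ do not depend on $n$.

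\smallskip
\textbf{A2.} $n/N=O_P(1)$.}

\begin{remark}
The constants $L_r$ need not be small. Assumption A1 restricts the interactions and not the correlations, which may decay arbitrarily slowly or not at all.
\end{remark}

Let $\mathcal H_n$ be generated by $\mathcal E_n$, the set $\{i:X_i\in I\}$, and the values of the $X_i$ outside $I$. Given $\mathcal H_n$, relabel the observations in $I$ as $Z=(Z_1,\ldots,Z_N)$. They have a density $p\propto e^{-U}$ on $I^N$. Let $q_i(y\mid x)$ be the conditional density of $Z_i$ at $y$ given $Z_l=x_l$ for $l\ne i$; it does not depend on $x_i$. Define
\[
\hat g(y\mid x)=\frac1N\sum_{i=1}^Nq_i(y\mid x),\qquad
\widehat G_n(y)=\frac{N_-}n+\frac Nn\int_0^y\hat g(z\mid Z)\,dz .
\]
Thus $\widehat G_n$ is obtained from $\Fn$ by replacing each point in $I$ with its conditional law.

We collect some bounds. Let $B_i=\exp(\sup_{I^N}|\partial_iU|)$ and $A_l=B_l^2+\sum_iw_{il}B_i^2$. If $x'$ is obtained from $x$ by subtracting $t$ from $x_i$, Taylor's formula gives $e^{-U(x')}\ge e^{-U(x)}e^{t\partial_iU(x)-L_1t^2/2}$. Integration over $\mathbb R^n$ shows that
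\begin{equation}\label{subg}
\E e^{t\partial_iU(X)}\le e^{L_1t^2/2}.
\end{equation}
Also, $\partial_iU$ varies by at most $L_1$ over $I^N$. Hence $\E\sum_iB_i^r\le C_rn$ for every $r$. By A2 and Markov's inequality, there are $\delta>0$ and constants $\Lambda_r$ for which the $\mathcal H_n$-measurable event
\[
\Omega_n=\Big\{N\ge\delta n,\ \ N^{-1}\sum_iB_i^r\le\Lambda_r\text{ for }r=1,2,\ldots\Big\}
\]
has probability as close to one as we wish, for all large $n$. \emph{In the rest of this subsection we work conditionally on $\mathcal H_n$, on the event $\Omega_n$.} Constants $C$ may depend on $k,J,\delta$, $(L_r)$, $(\Lambda_r)$ and the order of the derivative considered, but not on $n$.

We have $\partial_y\log q_i=-\partial_iU$. For $l\ne i$, the function $\partial_{x_l}\log q_i$ is the difference between the $q_i$-average of $\partial_lU$ and $\partial_lU$ itself. Therefore A1 gives, for $l\neq i$ and $r\ge0$,
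\begin{equation}\label{qbounds}
\begin{gathered}
B_i^{-1}\le q_i\le B_i,\qquad q_i(y\mid x)/q_i(y'\mid x)\le B_i,\qquad|\partial_{x_l}\log q_i|\le L_1w_{il},\\
|\partial_y^rq_i|\le CB_i^2,\qquad|\partial_{x_l}\partial_y^rq_i|\le Cw_{il}B_i^2 .
\end{gathered}
\end{equation}
Together with Jensen's inequality, this yields
\begin{equation}\label{gbounds}
\hat g\ge1/\Lambda_1,\qquad\|\hat g\|_{C^r}\le C,\qquad\|\partial_{x_l}\hat g\|_{C^r}\le CA_l/N,\qquad N^{-1}\sum_lA_l^4\le C .
\end{equation}
In particular $\max_lA_l\le CN^{1/4}$.

The next lemma concerns conditionally centered sums, as in Comets and Jan\v zura (1998). The function $\tilde g$ below is an importance-weighted density estimator of the kind introduced by Chen (1994).

\begin{lemma}\label{lem:centered}
Let $\tilde g(y)=N^{-1}\sum_jq_j(y\mid Z)/q_j(Z_j\mid Z)$. Then
\[
\E\|\tilde g-\hat g(\cdot\mid Z)\|_{C^1}^2\le C/N,\qquad\E\|\Fn-\widehat G_n\|_{L^2(J)}^2\le C/n .
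\]
\end{lemma}
\begin{proof}
Suppose that $\E[\xi_j(Z)\mid Z_l,\,l\ne j]=0$, $|\xi_j|\le CB_j^3$, and $|\partial_l\xi_j|\le Cw_{jl}B_j^3$ for $l\ne j$. Subtracting from $\xi_j$ its value at $Z_l=0$ does not change $\E\xi_j\xi_l$, so $|\E\xi_j\xi_l|\le Cw_{jl}(B_j^6+B_l^6)$ for $l\ne j$. It follows that $\E(\sum_j\xi_j)^2\le CN$. By (\ref{qbounds}), this applies for each $y$ to
\[
\xi_j=\partial_y^rq_j(y\mid Z)\Big\{\frac1{q_j(Z_j\mid Z)}-1\Big\},\quad r=0,1,2,\qquad\text{and to}\qquad\xi_j=\I\{Z_j\le y\}-\int_0^yq_j(z\mid Z)\,dz .
\]
Integrate over $y$, and for the first claim use $\|h\|_{C^1}\le C\sum_{r\le2}\|h^{(r)}\|_{L^2}$.
\end{proof}

We next construct a noisy version $\theta$ of $\hat g$. Let $\ell_0=1,\ell_1,\ldots$ be the orthonormal Legendre polynomials on $I$. For $m\ge1$ and even $r$, they satisfy $\|\ell_m\|_{C^k}\le Cm^{2k+1}$ and $|\langle h,\ell_m\rangle|\le Cm^{-r}\|h\|_{C^r}$. Take standard logistic variables $\eta_m$, independent of each other and of everything else, and set
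\[
\theta=1+\sum_{m=1}^N\Big\{\langle\hat g(\cdot\mid Z),\ell_m\rangle+N^{-1/2}m^{-2k-3}\eta_m\Big\}\ell_m .
\]
Then $\int\theta=1$. Let $\kappa(\theta\mid x)$ be the density of the $N$ coefficients of $\theta$ given $Z=x$. The logarithm of the logistic density is $1$-Lipschitz. Using (\ref{gbounds}) with $r=2k+6$, we get
\begin{equation}\label{noise}
\E\|\theta-\hat g(\cdot\mid Z)\|_{C^k}^2\le C/N,\qquad|\partial_{x_l}\log\kappa(\theta\mid x)|\le CA_lN^{-1/2}.
\end{equation}
For a suitable constant $C_0$, the event $\Gamma=\{\min\theta\ge1/(2\Lambda_1),\ \|\theta\|_{C^k}\le C_0\}$ therefore has probability $1-O(1/N)$.

Let $\sigma$ be an independent uniform permutation of $\{1,\ldots,N\}$ and put $Y_a=Z_{\sigma(a)}$. Let $\rho_\theta$ be the conditional density of $Y$ given $\theta$. The following lemma is the key step.

\begin{lemma}\label{lem:swap}
On $\Gamma$, let
\[
\mathcal I(\theta)=\int\sum_{a=1}^N\Big\{\partial_a\log\rho_\theta(y)-\frac{\theta'(y_a)}{\theta(y_a)}\Big\}^2\rho_\theta(y)\,dy .
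\]
Then $\E[\mathcal I(\theta)\,\I_\Gamma]\le C$ for all large $n$.
\end{lemma}
\begin{proof}
Write $s_i=-\partial_iU$, so that $|s_i|\le B_i$, and write $\E'$ for expectation given $(Y,\theta)$. Given $Y=y$ and $\theta$, the permutation $\sigma$ has weight proportional to $p(x)\kappa(\theta\mid x)$, where $x_{\sigma(a)}=y_a$ for all $a$. Up to a factor depending only on $\theta$, $\rho_\theta(y)$ is the sum of these weights. Fix $a$ and put $i=\sigma(a)$, which is random under $\E'$. Differentiation gives
\begin{equation}\label{score}
\partial_a\log\rho_\theta(Y)=\E'\big[s_i(Z)+\partial_{x_i}\log\kappa(\theta\mid Z)\big].
\end{equation}

Fix $b\ne a$ and put $j=\sigma(b)$. Let $x^{ij}$ be $x$ with coordinates $i$ and $j$ exchanged. Let $z$ be $x$ with $x_j$ replaced by $y_a$, so that $z_i=z_j=y_a$. Composing $\sigma$ with the transposition of $a$ and $b$ exchanges $i$ and $j$, turns $x$ into $x^{ij}$, and leaves $z$ unchanged. Therefore
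\[
\sum_\sigma p(z)\,s_i(x)\,\kappa(\theta\mid x)=\sum_\sigma p(z)\,s_j(x^{ij})\,\kappa(\theta\mid x^{ij}).
\]
Since $p(z)/p(x)=q_j(y_a\mid x)/q_j(x_j\mid x)$, this says that
\begin{equation}\label{swap}
\E'\Big[\frac{q_j(Y_a\mid Z)}{q_j(Z_j\mid Z)}\,s_i(Z)\Big]
=\E'\Big[\frac{q_j(Y_a\mid Z)}{q_j(Z_j\mid Z)}\,s_j(Z^{ij})\,\frac{\kappa(\theta\mid Z^{ij})}{\kappa(\theta\mid Z)}\Big].
\end{equation}
The vectors $x^{ij}$ and $z$ differ only in coordinate $i$. Hence $s_j(x^{ij})$ is within $L_1w_{ij}$ of $s_j(z)=\partial_yq_j(y_a\mid x)/q_j(y_a\mid x)$. By (\ref{noise}) and $\max_lA_l\le CN^{1/4}$, the ratio of the $\kappa$'s is within $C(A_i+A_j)N^{-1/2}$ of one. So the integrand on the right of (\ref{swap}) equals $\partial_yq_j(Y_a\mid Z)/q_j(Z_j\mid Z)$ up to an error of at most
\[
CB_jw_{ij}+CB_j^2(A_i+A_j)N^{-1/2}.
\]
For $b=a$, the integrand on the left of (\ref{swap}) equals this same ratio exactly. Now average over $b=1,\ldots,N$. As $b$ varies, $j$ runs through all indices, and (\ref{gbounds}) gives
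\begin{equation}\label{averaged}
\big|\E'[s_i(Z)\tilde g(Y_a)-\tilde g'(Y_a)]\big|\le CN^{-1/2}\,\E'A_i .
\end{equation}

Multiply (\ref{score}) by $\theta(Y_a)$, subtract $\theta'(Y_a)$, and write $\theta=\tilde g+(\theta-\tilde g)$. By (\ref{averaged}) and (\ref{noise}), on $\Gamma$,
\[
\Big|\partial_a\log\rho_\theta(Y)-\frac{\theta'(Y_a)}{\theta(Y_a)}\Big|\le C\,\E'\Big[A_{\sigma(a)}\big(\|\theta-\tilde g\|_{C^1}+N^{-1/2}\big)\Big].
\]
Square, apply Jensen's inequality and sum over $a$. Since $\sum_aA_{\sigma(a)}^2\le CN$, we obtain
\[
\E[\mathcal I(\theta)\,\I_\Gamma]\le CN\big(\E\|\theta-\tilde g\|_{C^1}^2+N^{-1}\big),
\]
which is bounded by Lemma \ref{lem:centered} and (\ref{noise}).
\end{proof}

We can now state the main result. Let $\mathcal G_n$ be generated by $\mathcal H_n$ and $\theta$ (take $\theta=1$ if $N=0$), and let
\[
\Go(y)=\frac{N_-}n+\frac Nn\int_0^y\theta(z)\,dz .
\]
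Then $\mathcal G_n\supset\mathcal E_n$, and $\Go$ is $\mathcal G_n$-measurable. Let $P_n$ be the conditional law, given $\mathcal G_n$, of a uniformly random rearrangement of $X^*$.

\begin{theorem}\label{thm:main}
Under Assumptions A1--A2, $\|\Go-\widehat G_n\|_{C^k}=O_P(n^{-1/2})$. For every $\epsilon>0$ there is $C<\infty$ such that, for all large $n$, the following holds with probability at least $1-\epsilon$. There are finitely many $G_a\in\mathcal D$ and real numbers $c_a$ with
\[
\Big\|P_n-\sum_ac_aQ^n_{G_a}\Big\|_{TV}\le\epsilon,\qquad\sum_a|c_a|\le C,\qquad\|G_a-\Go\|_{C^k}\le Cn^{-1/2}.
\]
\end{theorem}
\begin{proof}
The first claim follows from (\ref{noise}).

\medskip\noindent\emph{Step 1.} We approximate the law of the points in $I$. By Lemma \ref{lem:swap}, the event $\Omega_n\cap\Gamma\cap\{\mathcal I(\theta)\le A\}$ has probability at least $1-\epsilon$ for suitable constants. On this event let $\Theta(y)=\int_0^y\theta$. The density of $(\Theta(Y_a))_{a\le N}$, evaluated at $(\Theta(y_a))_{a\le N}$, is $\rho_\theta(y)/\prod_a\theta(y_a)$. Its Fisher information is at most $(2\Lambda_1)^2A$. Apply Lemma \ref{lem:fock} and transform back. We find that $\rho_\theta$ is within $\epsilon/2$ in $L^1$ of $\sum_ac_ag_a^{\otimes N}$, where $\sum_a|c_a|\le C_1$ and $\|g_a-\theta\|_{C^k}\le C_1n^{-1/2}$.

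The law $P_n$ is obtained from $\rho_\theta$ by adding $N_-$ points at $u$ and $N_+$ points at $v$, censoring to $J$, and shuffling. Let $P_g$ be the result of the same operations applied to $g^{\otimes N}$. These operations contract total variation, so $\|P_n-\sum_ac_aP_{g_a}\|_{TV}\le\epsilon/2$. It remains to approximate $P_g$, for $g=g_a$, within $\epsilon'=\epsilon/(2C_1)$ by a mixture of the required form.

\medskip\noindent\emph{Step 2.} We remove the conditioning on $N_-$ and $N_+$. Let $G(y)=N_-/n+(N/n)\int_0^yg$. For $z\in\mathbb R^2$, let $G_z$ have atoms $G(u)+z_1n^{-1/2}$ at $u$ and $1-G(v)+z_2n^{-1/2}$ at $v$, and density proportional to $g$ in between. For bounded $z$ and large $n$, we have $G_z\in\mathcal D$ and $\|G_z-\Go\|_{C^k}\le Cn^{-1/2}$.

Given the numbers of points at $u$ and at $v$, the laws $P_g$ and $Q^n_{G_z}$ coincide. It therefore suffices to compare the laws of these two counts. Under $Q^n_{G_z}$ they are two cells of a trinomial vector with $n$ trials. Under $P_g$ they are $(N_-,N_+)$ plus two cells of a trinomial vector with $N$ trials, and their mean is $n(G(u),1-G(v))$. All cell probabilities are bounded away from zero, because $0<u<v<1$, $g$ is bounded below, and $N\ge\delta n$.

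Center the counts at this mean and divide by $n^{1/2}$. By the multinomial local limit theorem, the two probability mass functions are within $o(1)$ in $\ell^1$ of the discretized centered normal densities $\phi_{\Sigma_2}(\cdot-z)$ and $\phi_{\Sigma_1}$, respectively. This holds uniformly for bounded $z$, and $\Sigma_1,\Sigma_2$ stay in a fixed compact set of positive definite matrices.

By Wiener's theorem, the translates of an integrable function whose Fourier transform has no zero span a dense subspace of $L^1(\mathbb R^2)$. Hence $\phi_{\Sigma_1}$ is within $\epsilon'/2$ in $L^1$ of a finite sum $\sum_ld_l\phi_{\Sigma_2}(\cdot-z_l)$. The same $d_l$ and $z_l$ work for nearby pairs $(\Sigma_1,\Sigma_2)$, so by compactness finitely many such choices suffice. Thus $\|P_g-\sum_ld_lQ^n_{G_{z_l}}\|_{TV}\le\epsilon'$ for large $n$, with $\sum_l|d_l|$ and $\max_l|z_l|$ bounded.
\end{proof}

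The center $\Go$ is easy to locate. For $r>k$, recall the interpolation inequality $\|h\|_{C^k}\le C\|h\|_{L^2}^{1-\eta}\|h\|_{C^r}^\eta$, where $\eta=(2k+1)/(2r+1)$. By (\ref{gbounds}), $\|\widehat G_n\|_{C^r}=O_P(1)$ for every $r$. Combining these facts with Lemma \ref{lem:centered} gives the following.

\begin{lemma}\label{lem:locate}
Assume A1--A2, and let $F_n$ be random functions with $\|F_n\|_{C^r}=O_P(1)$ for every $r$. If $\|\Fn-F_n\|_{L^2(J)}\ConvP0$, then $\|\Go-F_n\|_{C^k}\ConvP0$. If $\|\Fn-F_n\|_{L^2(J)}=O_P(n^{-\beta})$ with $0<\beta\le1/2$, then $\|\Go-F_n\|_{C^k}=O_P(n^{-\beta+\eta})$ for every $\eta>0$.
\end{lemma}

\subsection{Transfer of limit theorems}
Let $F\in\mathcal D$ be infinitely differentiable. For a bounded measurable $\psi$ on $J$, write
\[
G[\psi]=\psi(u)G(u)+\int_u^v\psi G'+\psi(v)\{1-G(v)\},\qquad\bar\psi_n=n^{-1}\sum_{i=1}^n\psi(X_i^*).
\]
The assumptions on the estimator refer only to independent samples.

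\assume{\textbf{B1.} The functional $\tau$ is twice continuously Fr\'echet differentiable near $F$ in $C^k(J)$.

\smallskip
\textbf{B2.} One of the following holds under $Q^n_{G_n}$, for every sequence $G_n\to F$ in $C^k(J)$.

\smallskip
(a) $r_n\{T_n-\tau(G_n)\}\ConvD W$. Here $W$ has a fixed continuous distribution function, and $r_n$ is a fixed regularly varying sequence of index $\gamma\in(0,1/2)$.

\smallskip
(b) $T_n-\tau(G_n)=\bar\psi_n-G_n[\psi]+o_P(n^{-1/2})$. Here $\psi$ is a fixed bounded function, and $\tau'(F)(G-F)=G[\psi]-F[\psi]$ for all $G\in C^k(J)$.}

\begin{theorem}\label{thm:transfer}
Assume A1, B1--B2 and $\|\Fn-F\|_{L^2(J)}\ConvP0$. Then A2 holds and $\|\Go-F\|_{C^k}\ConvP0$. In case (a), for every bounded Lipschitz function $\varphi$,
\begin{equation}\label{transA}
\E\big[\varphi\big(r_n\{T_n-\tau(\Go)\}\big)\mid\mathcal G_n\big]\ConvP\E\varphi(W).
\end{equation}
In case (b), $T_n-\tau(\Go)=O_P(n^{-1/2})$, and
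\begin{equation}\label{transB}
T_n-\tau(F)=\bar\psi_n-F[\psi]+O_P(\|\Go-F\|_{C^k}^2)+o_P(n^{-1/2}).
\end{equation}
\end{theorem}
\begin{proof}
The function $\Fn$ is monotone, and $F$ is continuous and strictly increasing. So $\Fn\ConvP F$ pointwise in $(u,v)$, and A2 follows. Lemma \ref{lem:locate} gives $\Go\ConvP F$.

Let $\varphi_n(x,G)$ be measurable, symmetric in $x$, and bounded by one. Suppose that
\begin{equation}\label{hyp}
\int\varphi_n(\cdot,G_n)\,dQ^n_{\widetilde G_n}\to0\quad\text{whenever }G_n\to F\text{ and }\|\widetilde G_n-G_n\|_{C^k}=O(n^{-1/2}).
\end{equation}
Choose $\delta_n\to0$ with $P(\|\Go-F\|_{C^k}>\delta_n)\to0$. By Theorem \ref{thm:main}, with probability at least $1-\epsilon-o(1)$,
\[
\big|\E[\varphi_n(X^*,\Go)\mid\mathcal G_n]\big|\le\epsilon+C\sup\Big|\int\varphi_n(\cdot,G)\,dQ^n_{\widetilde G}\Big| ,
\]
where the supremum is over $\|G-F\|_{C^k}\le\delta_n$ and $\|\widetilde G-G\|_{C^k}\le Cn^{-1/2}$. The supremum tends to zero by (\ref{hyp}). Hence the conditional expectation tends to zero in probability.

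In case (a), take $\varphi_n$ proportional to $\varphi(r_n\{T_n-\tau(G)\})-\E\varphi(W)$. Condition (\ref{hyp}) follows from B2(a) applied to $\widetilde G_n$, because $r_n\{\tau(\widetilde G_n)-\tau(G_n)\}=O(r_nn^{-1/2})\to0$.

In case (b), B1 gives $\tau(\widetilde G_n)-\tau(G_n)=\widetilde G_n[\psi]-G_n[\psi]+o(n^{-1/2})=O(n^{-1/2})$. So (\ref{hyp}) holds for the indicators of
\[
\{n^{1/2}|T_n-\tau(G)|>M_n\}\qquad\text{and}\qquad\{n^{1/2}|T_n-\tau(G)-\bar\psi_n+G[\psi]|>\epsilon\},
\]
for any $M_n\to\infty$ and $\epsilon>0$. The first gives $T_n-\tau(\Go)=O_P(n^{-1/2})$. The second, with a Taylor expansion of $\tau$ at $F$, gives (\ref{transB}).
\end{proof}

With Lemma \ref{lem:locate}, we obtain a criterion for dependence to have no effect on an i.i.d.\ theorem. It involves no mixing condition.

\begin{corollary}\label{cor:white}
Assume A1, B1--B2 and $\|\Fn-F\|_{L^2(J)}=O_P(n^{-\beta})$ with $0<\beta\le1/2$. In case (a), if $\beta>\gamma$, then $r_n\{T_n-\tau(F)\}\ConvD W$. In case (b), if $\beta>1/4$, then $T_n-\tau(F)=\bar\psi_n-F[\psi]+o_P(n^{-1/2})$.
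\end{corollary}

\subsection{Linear processes}
We now let $X_t=\mu+\sum_{j\ge0}a_j\varepsilon_{t-j}$, where $a_0=1$ and the $\varepsilon_t$ are i.i.d.\ with mean zero.

\assume{\textbf{C1.} The innovations have a density $f=e^{-V}$, where $V\in C^\infty(\mathbb R)$ and $V^{(r)}$ is bounded for each $r\ge2$. Moreover, $\varepsilon_t=\sum_{j\ge0}\omega_j(X_{t-j}-\mu)$ with $\omega_0=1$ and $\sum_j|\omega_j|<\infty$.

\smallskip
\textbf{C2.} One of the following holds.

\smallskip
\emph{Short memory:} $\E|\varepsilon_0|^p<\infty$ and $\sum_j|a_j|^{p/2}<\infty$ for some $p\in[1,2]$.

\smallskip
\emph{Long memory:} $a_j\sim j^{d-1}L(j)$, with $L$ slowly varying and $0<d<1-1/\alpha$. Either $\alpha=2$ and $\E\varepsilon_0^2<\infty$, or $1<\alpha<2$ and $\varepsilon_0$ is in the domain of attraction of an $\alpha$-stable law.}

In the long memory case, put $H=d+1/\alpha\in(1/2,1)$. By Davydov (1970), Astrauskas (1983) and Kasahara and Maejima (1988), there is a sequence $e_n$, regularly varying of index $H-1$, such that
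\begin{equation}\label{lfsm}
\frac1{ne_n}\sum_{t\le ns}(X_t-\mu)\ \to\ Y(s)=\int\{(s-x)_+^d-(-x)_+^d\}\,dM(x)
\end{equation}
in the sense of finite-dimensional distributions. The sum starts at $t=1$, and $M$ is a centered $\alpha$-stable L\'evy process, or a Brownian motion if $\alpha=2$.

Let $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$, $\mathcal P_s=\E[\cdot\mid\mathcal F_s]-\E[\cdot\mid\mathcal F_{s-1}]$ and $\widehat X_t=X_t-\varepsilon_t$. Integrating the inequality that precedes (\ref{subg}) over $t$ gives $f\le Ce^{-(V')^2/C}$. Hence all derivatives of $f$ are bounded. By (\ref{subg}) itself, $\int|f'|=\E|V'(\varepsilon_0)|<\infty$. If $F_\varepsilon$ is the distribution function of $\varepsilon_0$, then $F(x)=\E F_\varepsilon(x-\widehat X_0)$ is smooth and belongs to $\mathcal D$.

The last claim of the next lemma is a form of the reduction principle. Its proof follows the martingale method of Ho and Hsing (1996), Koul and Surgailis (2001) and Wu (2003).

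\begin{lemma}\label{lem:linear}
Assume C1--C2, and let $\mathcal E_n$ be generated by $\mathcal F_0$ and $X_{n+1},\ldots,X_{n'}$, for any $n'\ge n$. Then A1 holds and $\|\Fn-F\|_{L^2(J)}\ConvP0$. Under short memory, $\|\Fn-F\|_{L^2(J)}=O_P(n^{-1/2})$, and $\sum_j\|\mathcal P_0\psi(X_j^*)\|_2<\infty$ for every bounded $\psi$. Under long memory,
\begin{equation}\label{reduction}
\|\Go-F+(\bar X_n-\mu)F'\|_{C^k}=o_P(e_n).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1.} Given $\mathcal F_0$, the map from $(X_t)_{1\le t\le n'}$ to $(\varepsilon_t)_{1\le t\le n'}$ is affine and triangular with unit diagonal. So, up to an additive constant, $U(x)=\sum_{t=1}^{n'}V(\varepsilon_t(x))$. With $\omega_j=0$ for $j<0$,
\[
\partial_i^r\partial_jU=\sum_{t=1}^{n'}V^{(r+1)}(\varepsilon_t)\,\omega_{t-i}^r\,\omega_{t-j}.
\]
Thus A1 holds with $w_{ij}=\sum_{t\in\mathbb Z}|\omega_{t-i}\omega_{t-j}|/(\sum_l|\omega_l|)^2$. The convergence of $\Fn$ follows from the ergodic theorem.

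\medskip\noindent\emph{Step 2.} Assume short memory and $|\psi|\le1$. For $j\ge1$ we have $\E[\psi(X_j^*)\mid\mathcal F_{j-1}]=g(\widehat X_j)$, where $g$ is bounded by one and has Lipschitz constant at most $\int|f'|$. Replacing $\varepsilon_0$ by an independent copy $\varepsilon_0'$ gives
\[
\|\mathcal P_0\psi(X_j^*)\|_2\le C\|\min(1,|a_j||\varepsilon_0-\varepsilon_0'|)\|_2\le C|a_j|^{p/2}.
\]
This is summable. Hence $\mathrm{Var}(\bar\psi_n)\le C/n$ uniformly in $\psi$, and we apply this bound to indicators.

\medskip\noindent\emph{Step 3.} Assume long memory. Since $\alpha(1-d)>1$, we can choose $p\in(1,\alpha)$ close to $\alpha$, and then $\delta$ and $\nu$, so that
\[
1/p-1/\alpha<\delta<\min(d,\ 1-d-1/p),\qquad\delta/(1-d)<\nu<\alpha/p-1 .
\]
Let $g,g',g''$ be bounded by one. Put $\bar g=\E g'(\widehat X_0)$ and $\Delta_t=g(\widehat X_t)-\E g(\widehat X_0)-\bar g\,(\widehat X_t-\mu)$. For $s\ge t$ we have $\mathcal P_s\Delta_t=0$. For $j=t-s\ge1$, let
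\[
g_j(y)=\E g\Big(y+\mu+\sum_{1\le i<j}a_i\varepsilon_i\Big),\qquad S=\sum_{i>j}a_i\varepsilon_{t-i},\qquad h(y)=g_j(S+y)-g_j(S)-\bar gy .
\]
Then $\mathcal P_s\Delta_t=h(a_j\varepsilon_s)-\E[h(a_j\varepsilon_s)\mid\mathcal F_{s-1}]$. We have $\bar g=\E g_j'(S')$ with $S'=\sum_{i\ge j}a_i\varepsilon_i$, and therefore
\[
|h(y)|\le|y|\{2|y|^\nu+|S|+\E|S'|\}.
\]
We use the inequality $\E|\sum d_i|^p\le2\sum\E|d_i|^p$ for martingale differences (von Bahr and Esseen, 1965). It gives $\|S\|_p+\|S'\|_p\le Cj^{-\delta}$. Also $|a_j|^\nu\le Cj^{-\delta}$, $(1+\nu)p<\alpha$, and $\varepsilon_s$ is independent of $S$. Hence $\|\mathcal P_s\Delta_t\|_p\le C|a_j|j^{-\delta}$. The same inequality, with Karamata's theorem, now yields
\[
\Big\|\sum_{t=1}^n\Delta_t\Big\|_p^p\le C\sum_{s<n}\Big(\sum_{t=\max(1,s+1)}^n|a_{t-s}|(t-s)^{-\delta}\Big)^p\le Cn^{1+p(d-\delta)}L(n)^p .
\]
Since $1/p+d-\delta<H$, the right side is $o\{(ne_n)^p\}$. Likewise $\|\sum_{t=1}^n\varepsilon_t\|_p\le Cn^{1/p}=o(ne_n)$, so the average of the $\widehat X_t$ equals $\bar X_n+o_P(e_n)$.

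Let $F_n(x)=n^{-1}\sum_{t=1}^nF_\varepsilon(x-\widehat X_t)$. Apply the last display to multiples of $g(y)=F_\varepsilon^{(r)}(x-y)$ for $r\le k+1$, and integrate over $x\in J$. The Sobolev embedding $W^{k+1,p}(J)\subset C^k(J)$ then gives (\ref{reduction}) with $F_n$ in place of $\Go$. Finally, $\Fn(x)-F_n(x)$ is an average of bounded martingale differences, and $F_n$ is bounded in every $C^r$. By Lemma \ref{lem:locate}, $\|\Go-F_n\|_{C^k}=O_P(n^{-1/2+\eta})$, which is $o_P(e_n)$ for small $\eta$.
\end{proof}

Let $c=-\tau'(F)F'$. This is the derivative of $\tau$ along translations of $F$, so $c=1$ for a location parameter. Under short memory and B2(b), let $\sigma^2=\sum_{t\in\mathbb Z}\mathrm{Cov}\{\psi(X_0^*),\psi(X_t^*)\}$. Under long memory and B2(a), assume that $r_ne_n\to\lambda\in[0,\infty]$; this is automatic unless $\gamma=1-H$. Let $W_1,W_2,\ldots$ be independent copies of $W$, independent of $M$. Define $s_n$ and $\xi_l$ as follows.

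\begin{center}
\begin{tabular}{llll}
\hline
 & Case & $s_n$ & $\xi_l$\\
\hline
(i) & short memory, B2(a) & $1/r_n$ & $W_l$\\
(ii) & short memory, B2(b) & $n^{-1/2}$ & i.i.d.\ $N(0,\sigma^2)$\\
(iii) & long memory, B2(a) with $\lambda<\infty$ & $1/r_n$ & $W_l+c\lambda\{Y(l)-Y(l-1)\}$\\
(iv) & long memory, B2(a) with $\lambda=\infty$, or B2(b) & $e_n$ & $c\{Y(l)-Y(l-1)\}$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:linear}
Under Assumptions B1--B2 and C1--C2, for every $L\ge1$, as $m\to\infty$,
\[
\big(s_m^{-1}\{T_{(l-1)m,m}-\tau(F)\}\big)_{1\le l\le L}\ \ConvD\ (\xi_l)_{1\le l\le L}.
\]
In particular, $s_n^{-1}\{T_n-\tau(F)\}\ConvD\xi_1$.
\end{theorem}
\begin{proof}
In case (ii), Corollary \ref{cor:white} reduces the claim to the invariance principle for $\psi(X_t^*)$. This holds under the condition $\sum_j\|\mathcal P_0\psi(X_j^*)\|_2<\infty$ of Lemma \ref{lem:linear} (Hannan, 1979; Wu, 2005).

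Under long memory, B1 and (\ref{reduction}) give
\begin{equation}\label{taylor}
\tau(\Go)-\tau(F)=c(\bar X_n-\mu)+o_P(e_n).
\end{equation}
In case (iv), $T_n-\tau(\Go)=o_P(e_n)$ by Theorem \ref{thm:transfer}. Apply this and (\ref{taylor}) to each batch, and use (\ref{lfsm}).

In case (iii), let $\zeta_l=cr_m(\bar X^{(l)}-\mu)$, where $\bar X^{(l)}$ is the mean of the $l$-th batch. In case (i), let $\zeta_l=0$. Put $\widetilde W_l=r_m\{T_{(l-1)m,m}-\tau(F)\}-\zeta_l$. Both $\zeta_l$ and $\widetilde W_l$ are functions of the $l$-th batch alone.

Fix $l$ and apply Theorem \ref{thm:transfer} to this batch, with $\mathcal E_m$ generated by the earlier innovations and the observations in batches $l+1,\ldots,L$. Lemma \ref{lem:linear} and stationarity allow this choice. Then $\zeta_j$ and $\widetilde W_j$ are $\mathcal G_m$-measurable for $j\ne l$. By (\ref{taylor}) in case (iii), and by Lemma \ref{lem:locate} with $\beta=1/2$ in case (i),
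\[
\zeta_l=r_m\{\tau(G_m^\circ)-\tau(F)\}+o_P(1),\qquad\widetilde W_l=r_m\{T_{(l-1)m,m}-\tau(G_m^\circ)\}+o_P(1).
\]
So $\zeta_l$ is also $\mathcal G_m$-measurable, up to $o_P(1)$. By (\ref{transA}), in the joint characteristic function of $(\zeta_j,\widetilde W_j)_{j\le L}$ we may replace the factor $\exp(\mathrm it_l\widetilde W_l)$ by $\E\exp(\mathrm it_lW)$, at a cost of $o(1)$. Do this for $l=1,\ldots,L$ in turn, and in case (iii) apply (\ref{lfsm}) to $(\zeta_j)$.
\end{proof}

We turn to the procedure of Section \ref{sec:method}.

\begin{theorem}\label{thm:snbs}
In the setting of Theorem \ref{thm:linear}, suppose that $\sigma>0$ in case (ii) and $c\ne0$ in case (iv). If $b_n\to\infty$ and $b_n=o(n)$, then
\[
\sup_x\big|\widehat L_n(x)-P(R_n\le x)\big|\ConvP0,
\]
and the coverage probability of the interval (\ref{CI}) tends to $1-2s$.
\end{theorem}
\begin{proof}
\emph{Step 1.} The sequence $(\xi_l)$ is stationary and ergodic, being a shift-invariant function of an i.i.d.\ sequence. Each $\xi_l$ is the sum of a term determined before time $l-1$ and an independent term without atoms. By induction on $K$, every nonzero polynomial in $\boldsymbol\xi=(\xi_1,\ldots,\xi_K)$ is almost surely nonzero. Apply this to $D(z)^2$ and to $\{\sum_l(z_l-t)\}^2-x^2D(z)^2$. It follows that
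\[
\chi_{x,t}(z)=\I\{R(z,t)\le x\}
\]
is almost surely continuous at $\boldsymbol\xi$, and that $\Psi(x,t)=\E\chi_{x,t}(\boldsymbol\xi)$ is continuous. By Theorem \ref{thm:linear}, $P(R_n\le x)\to\Psi(x,0)$ and $P\{D(\mathbf T_n)=0\}\to0$.

\medskip\noindent\emph{Step 2.} Write $m=m_n$ and $\mathbf z_i=s_m^{-1}\{\mathbf T_{i,m}-\tau(F)\}$, with the subtraction taken coordinatewise. Let $\widehat\Psi(x,t)$ be the average of $\chi_{x,t}(\mathbf z_i)$ over $0\le i\le n-b_n$. Fix $L$. Apart from at most $Lm$ indices, this range splits into progressions $\{i,i+m,\ldots,i+(L-1)m\}$. By stationarity,
\[
\E|\widehat\Psi(x,t)-\Psi(x,t)|\le\E\Big|\frac1L\sum_{j=0}^{L-1}\chi_{x,t}(\mathbf z_{jm})-\Psi(x,t)\Big|+\frac{Lm}{n-b_n+1}.
\]
By Theorem \ref{thm:linear} and Step 1, the right side converges to
\[
\E\Big|\frac1L\sum_{j=0}^{L-1}\chi_{x,t}(\xi_{j+1},\ldots,\xi_{j+K})-\Psi(x,t)\Big| .
\]
This tends to zero as $L\to\infty$ by the ergodic theorem. Thus $\widehat\Psi(x,t)\ConvP\Psi(x,t)$.

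\medskip\noindent\emph{Step 3.} We have $\widehat L_n(x)=\widehat\Psi(x,t_n)$, where $t_n=s_m^{-1}\{\bar T_n-\tau(F)\}=O_P(s_{\lfloor n/K\rfloor}/s_m)$. Since $s_n$ is regularly varying of negative index and $m=o(n)$, $t_n\ConvP0$. The function $\widehat\Psi(x,\cdot)$ is monotone and $\Psi$ is continuous, so $\widehat L_n(x)\ConvP\Psi(x,0)$. Convergence of distribution functions to a continuous limit is uniform, which proves the first claim. It also gives $\Psi(\hat x_s,0)\ConvP s$ for every $s\in(0,1)$. Since $\Psi(R_n,0)$ is asymptotically uniform, the coverage statement follows.
\end{proof}

\begin{remark}
The theory has three limitations. First, it concerns censored data, so it complements the known results for the sample mean and does not contain them. Some restriction of this kind is needed: the extremes of heavy-tailed linear processes cluster (Davis and Resnick, 1985), and i.i.d.\ theorems for the largest observations fail. Second, some smoothness is needed. For an autoregression with coefficient $1/2$ and Bernoulli innovations, each observation determines its predecessor, and a symmetric statistic can detect this. Third, if $c=0$ in case (iv), Theorem \ref{thm:transfer} still applies, but the limit law requires a further term in (\ref{reduction}). We do not treat that case.
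\end{remark}

\section{Examples}\label{sec:examples}
The first example concerns the data, and the other two concern the estimator.

\begin{example}
The normal, logistic and Student densities satisfy the condition on $V$ in C1. For a causal and invertible FARIMA$(p,d,q)$ process with $0<d<1-1/\alpha$, one has $a_j\sim Cj^{d-1}$ and $\omega_j=O(j^{-1-d})$; see Kokoszka and Taqqu (1995) for the infinite variance case. So C1--C2 hold, for instance, with Student innovations having $\alpha\in(1,2)$ degrees of freedom. Causal and invertible ARMA processes fall under the short memory case.

Theorems \ref{thm:main} and \ref{thm:transfer} are not limited to time series. Assumption A1 holds for any integrable density proportional to
\[
\exp\Big\{-\sum_iV(x_i)-\sum_{i<j}J_{ij}\Phi(x_i,x_j)\Big\},
\]
provided that each derivative of $V$ and $\Phi$ of order at least two is bounded, and $J_{ij}=J_{ji}$ with $\sum_j|J_{ij}|$ bounded uniformly in $i$ and $n$. There is no condition on the geometry or on the temperature.
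\end{example}

\begin{example}
Consider the mode estimator of Chernoff (1964). Fix $h>0$ and a compact interval $J_0$ with $[x-h,x+h]\subset(u,v)$ for all $x\in J_0$. Let $T_n$ be the smallest $x\in J_0$ maximizing the number of observations in $[x-h,x+h]$. Let $\tau(G)$ maximize $M_G(x)=G(x+h)-G(x-h)$ over $J_0$. Suppose that $M_F$ has a unique maximizer $x_0$, interior to $J_0$, and that $M_F''(x_0)<0$. The implicit function theorem gives B1 with $k=4$, and $c=1$.

If $G_n\to F$ in $C^4$, then $M_{G_n}$ falls off quadratically from its maximum, uniformly in $n$. Under $Q^n_{G_n}$, the process $\Fn-G_n$ is a uniform empirical process composed with the uniformly Lipschitz map $G_n$. The usual rate and argmax theorems (van der Vaart and Wellner, 1996, Theorems 3.4.1 and 3.2.2) therefore give B2(a), with $r_n=n^{1/3}$ and
\[
W=\operatorname*{argmax}_s\Big[\{F'(x_0-h)+F'(x_0+h)\}^{1/2}\,\mathbb B(s)+\tfrac12M_F''(x_0)s^2\Big],
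\]
where $\mathbb B$ is a two-sided Brownian motion.

Theorem \ref{thm:linear} shows a phase transition at $H=2/3$. Under short memory, or if $H<2/3$, Chernoff's limit is unchanged. If $H>2/3$, then $T_n-x_0$ is asymptotically equivalent to $\bar X_n-\mu$. If $H=2/3$ and $0<\lambda<\infty$, the limit is the independent sum $W+\lambda Y(1)$. Since $H>1/\alpha$, any amount of long memory destroys the cube root law when $\alpha\le3/2$. The interval (\ref{CI}) is valid in all of these cases.
\end{example}

\begin{example}
Let $T_n$ be a kernel density estimator at $x_0\in(u,v)$, with bandwidth $n^{-1/5}$ and a bounded, symmetric, compactly supported probability kernel. Then B1 and B2(a) hold with $k=3$, $\tau(G)=G'(x_0)$, $r_n=n^{2/5}$ and a normal $W$ whose mean is the usual bias. Here $c=-F''(x_0)$ and the transition is at $H=3/5$, in agreement with Wu and Mielniczuk (2002) and Honda (2009). Theorem \ref{thm:snbs} shows that (\ref{CI}) accounts for the bias without undersmoothing.

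A sample quantile with $\tau(F)\in(u,v)$ satisfies B1 and B2(b) with $k=3$, $\psi(x)=-\I\{x\le\tau(F)\}/F'(\tau(F))$ and $c=1$, by the Bahadur representation for i.i.d.\ samples. Theorem \ref{thm:snbs} then gives confidence intervals for quantiles under short memory, long memory and infinite variance.
\end{example}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme for inference under order restrictions. \emph{Ann. Statist.} 34.

Astrauskas, A. (1983). Limit theorems for sums of linearly generated random variables. \emph{Lithuanian Math. J.} 23.

Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods under long memory. \emph{Ann. Statist.} 45.

Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. \emph{Stochastic Process. Appl.} 126.

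Betken, A. and Wendler, M. (2018). Subsampling for general statistics under long range dependence with application to change point analysis. \emph{Statist. Sinica} 28.

Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66.

Chen, M.-H. (1994). Importance-weighted marginal Bayesian posterior density estimation. \emph{J. Amer. Statist. Assoc.} 89.

Chernoff, H. (1964). Estimation of the mode. \emph{Ann. Inst. Statist. Math.} 16.

Comets, F. and Jan\v zura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{J. Appl. Probab.} 35.

Davis, R. and Resnick, S. (1985). Limit theory for moving averages of random variables with regularly varying tail probabilities. \emph{Ann. Probab.} 13.

Davydov, Yu. A. (1970). The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15.

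de Bernardini, D. F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d.\ sequences. \emph{Stochastic Process. Appl.} 128.

Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17.

Dynkin, E. B. and Mandelbaum, A. (1983). Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11.

Eldan, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176.

Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

Hannan, E. J. (1979). The central limit theorem for time series regression. \emph{Stochastic Process. Appl.} 9.

Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24.

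Honda, T. (2009). Nonparametric density estimation for linear processes with infinite variance. \emph{Ann. Inst. Statist. Math.} 61.

Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28.

Janson, S., Konstantopoulos, T. and Yuan, L. (2016). On a representation theorem for finitely exchangeable random vectors. \emph{J. Math. Anal. Appl.} 442.

Kasahara, Y. and Maejima, M. (1988). Weighted sums of i.i.d.\ random variables attracted to integrals of stable processes. \emph{Probab. Theory Related Fields} 78.

Kerns, G. J. and Sz\'ekely, G. J. (2006). De Finetti's theorem for abstract finite exchangeable sequences. \emph{J. Theoret. Probab.} 19.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18.

Kokoszka, P. S. and Taqqu, M. S. (1995). Fractional ARIMA with stable innovations. \emph{Stochastic Process. Appl.} 60.

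Koul, H. L. and Surgailis, D. (2001). Asymptotics of empirical processes of long memory moving averages with infinite variance. \emph{Stochastic Process. Appl.} 91.

Nordman, D. J. and Lahiri, S. N. (2005). Validity of the sampling window method for long-range dependent linear processes. \emph{Econometric Theory} 21.

Seo, M. H. and Otsu, T. (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. \emph{Ann. Statist.} 46.

Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. \emph{J. R. Stat. Soc. Ser. B} 72.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36.

Wu, W. B. (2003). Additive functionals of infinite-variance moving averages. \emph{Statist. Sinica} 13.

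Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.

Wu, W. B. and Mielniczuk, J. (2002). Kernel density estimation for linear processes. \emph{Ann. Statist.} 30.

Zhang, T., Ho, H.-C., Wendler, M. and Wu, W. B. (2013). Block sampling under strong dependence. \emph{Stochastic Process. Appl.} 123.
}
\end{document}
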